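\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal{P}}

\newcommand{\disc}[2]{%
\begin{tikzpicture}[v/.style={circle,fill=white,inner sep=0.5pt,font=\scriptsize}]
\coordinate (p) at (0,0);
\foreach \i in {1,...,5}{
  \coordinate (n\i) at ({162-72*\i}:1.05);
  \coordinate (m\i) at ({162-72*\i}:2.1);
  \coordinate (k\i) at ({126-72*\i}:1.9);}
#1
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/1}{
  \draw (p)--(n\i)--(n\j)--(k\i)--(n\i)--(m\i)--(k\i)--(m\j);}
\node[v] at (p) {$p$};
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/1}{
  \node[v] at (n\i) {$n_{\i}$};
  \node[v] at (m\i) {$m_{\i}$};
  \node[v] at (k\i) {$m_{\i\j}$};}
\node at (0,-2.6) {#2};
\end{tikzpicture}}

\begin{document}
\title{Twin-width seven in the plane: a short proof}
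\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the planar graphs constructed by Kr\'al' and Lamaison have twin-width seven.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The twin-width of a graph, defined by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BonKTW22},
measures how far from homogeneous groups of vertices must become when they are gradually merged into one.
It is bounded on classes of bounded rank-width and on proper minor-closed classes,
and first order model checking is fixed parameter tractable when a merging sequence of bounded width is given.

The largest twin-width of a planar graph has received particular attention.
The upper bounds $583$ of Bonnet, Kwon and Wood~\cite{BonKW26} and $183$ of Jacob and Pilipczuk~\cite{JacP22}
were followed by $37$ of Bekos et al.~\cite{BekLHK22}, $9$ of Hlin\v{e}n\'y~\cite{Hli22},
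and $8$ of Hlin\v{e}n\'y and Jedelsk\'y~\cite{HliJ22}, who also announced an improvement to $7$.
Hlin\v{e}n\'y~\cite{Hli23} found a short proof of the bound $11$.
In the other direction, Kr\'al' and Lamaison~\cite{KraL22} constructed planar graphs $G_k$
and proved that the twin-width of $G_k$ is exactly $7$ for every $k\ge 7$.
Their lower bound is a long case analysis.
We prove the same theorem, for the same graphs and the same range of $k$, by a much shorter argument.

We keep the plan of~\cite{KraL22}.
The graph $G_k$ is a triangulation, called the skeleton, with a gadget in each face,
and one shows that the contraction of the skeleton gets stuck after at most two steps near each of its vertices of degree five.
The local configurations that arise, the degree count in Lemma~\ref{lm:step},
and the idea of asking in which order gadget vertices were merged into the skeleton also come from~\cite{KraL22}.
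The saving is that we never classify the outcomes of a contraction.
A single statement, Lemma~\ref{lm:core}, says that whenever two skeleton vertices are merged,
one of at most four specified gadget vertices avoids the places where it would cost nothing.
This replaces Lemmas~6 and~7 of~\cite{KraL22}.
It also reduces the situation of their Lemma~8 to one configuration,
which we settle by looking at the first of three vertices to reach the skeleton.
For the upper bound we use the contractions from~\cite{KraL22},
with a direct count in place of a theorem of Borodin~\cite{Bor89}.

\section{Notation}
\label{sec:notation}

All graphs are simple, and a \emph{$d$-vertex} is a vertex of degree $d$.
We use the standard description of twin-width by partitions, see e.g.~\cite{BonKRT22}.
Two parts of a partition of $V(G)$ are \emph{black} to each other if $G$ contains all edges between them,
and \emph{red} to each other if $G$ contains some but not all of these edges.
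We accordingly speak of black and red neighbors of a part.
A \emph{contraction sequence} is a sequence $\cP_0,\cP_1,\ldots$ of partitions of $V(G)$
that starts with the partition into singletons and ends with a single part,
where \emph{step $t$} merges two parts of $\cP_{t-1}$ to form $\cP_t$.
We refer to $\cP_t$ as \emph{time $t$}.
The \emph{twin-width} of $G$ is the least $d$ for which there is a contraction sequence in which no part ever has more than $d$ red neighbors.

A plane triangulation with at least five vertices is \emph{tight} if every triangle bounds a face and every $4$-cycle has a chord.
A tight triangulation contains no $K_4$.
Consequently, any two of its vertices have at most two common neighbors,
and the ends of an edge have exactly two, which are non-adjacent.

\section{Construction and analysis}
\label{sec:main}

We first recall the graphs $G_k$ from~\cite{KraL22} and then bound their twin-width from both sides.

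\subsection{Construction}

The \emph{skeleton} $T$ arises from the icosahedron by subdividing every edge $k$ times
and filling every face with the corresponding piece of the triangular lattice.
It is a tight triangulation.
Its twelve $5$-vertices, which we call \emph{poles}, are at distance at least $k+1$ from each other,
and all its other vertices have degree six.

The planar graph $G_k$ is obtained by placing a six-vertex \emph{gadget} in every face of $T$, as in Figure~\ref{fig:gadget}.
Three of the six vertices, the \emph{cores}, form a triangle, and each is joined to a different corner of the face.
For every edge of the face, one further vertex is joined to the two ends of the edge and to the two cores joined to them.
The \emph{feet} of a gadget vertex are the vertices of $T$ joined to it.
Thus a core has one foot, and the other gadget vertices have two.
Whenever we consider a face $v_1v_2z$, we write $\alpha$, $\beta$, $\gamma$ for its cores with feet $v_1$, $v_2$, $z$,
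we write $\omega$ for its gadget vertex with feet $v_1$ and $z$, and $\eta$ for the one with feet $v_2$ and $z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=14pt,font=\small}]
\node[v,thick] (u) at (210:3) {$v_1$};
\node[v,thick] (w) at (330:3) {$v_2$};
\node[v,thick] (z) at (90:3) {$z$};
\node[v] (a) at (210:1) {$\alpha$};
\node[v] (b) at (330:1) {$\beta$};
\node[v] (c) at (90:1) {$\gamma$};
\node[v] (o) at (150:1) {$\omega$};
\node[v] (e) at (30:1) {$\eta$};
\node[v] (x) at (270:1) {};
\draw[very thick] (u)--(w)--(z)--(u);
\draw (a)--(b)--(c)--(a) (a)--(u) (b)--(w) (c)--(z);
\draw (u)--(o)--(z) (a)--(o)--(c);
\draw (w)--(e)--(z) (b)--(e)--(c);
\draw (u)--(x)--(w) (a)--(x)--(b);
\end{tikzpicture}
\caption{The gadget in a face $v_1v_2z$ of the skeleton.}
\label{fig:gadget}
\end{figure}

\subsection{Upper bound}

The following lemma is proved by a count that goes back to Wernicke~\cite{Wer04}.

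\begin{lemma}
\label{lm:light}
Every plane triangulation with at least five vertices and maximum degree at most seven
has an edge that lies in exactly two triangles and whose ends have degree sum at most $11$.
\end{lemma}

\begin{proof}
Choose a triangle $C$ that has a vertex inside and, subject to this, encloses as few faces as possible.
Call the vertices inside $C$ inner.
Every triangle through an inner vertex bounds a face, so every edge with an inner end lies in exactly two triangles.
Suppose that all these edges have degree sum at least $12$.
Then inner vertices have degree at least five, and inner $5$-vertices are adjacent only to $7$-vertices.
Hence no vertex is adjacent to more than three inner $5$-vertices.
If there are $x$ inner $5$-vertices and $y$ inner $7$-vertices, we get $5x\le 3(y+3)$.

By Euler's formula, the numbers $6-\deg(v)$ sum to $12$ in the triangulation formed by $C$ and its interior.
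The vertices of $C$ contribute at most $9$, so $x\ge y+3$.
Therefore $0<5x\le 3x$, a contradiction.
\end{proof}

We now absorb the gadgets into the skeleton as in~\cite{KraL22}, and then contract the skeleton.

\begin{lemma}
\label{lm:upper}
The twin-width of $G_k$ is at most seven for all $k\ge 0$.
\end{lemma}

\begin{proof}
First turn each gadget into a single part by adding its vertices one at a time to a growing part.
The growing part has at most $3+4$ red neighbors, the other vertices of its gadget have at most one,
and a vertex of $T$ has at most one for each incident face.

Next process the vertices $v$ of $T$ one by one:
merge the not yet absorbed gadgets of the faces at $v$ into one part, and then merge this part with $v$.
A union of gadgets at $v$ is joined to at most seven parts, and the part of a processed vertex to at most six.
A red neighbor of an unprocessed vertex $u$ either is the part of a processed neighbor of $u$ in $T$,
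or contains the gadget of a face at $u$ with no processed corner.
Charging such a face to its corner that follows $u$ clockwise shows that $u$ has at most six red neighbors.

Now two parts are joined by an edge exactly when their vertices of $T$ are adjacent.
Contracting an edge given by Lemma~\ref{lm:light} yields a plane triangulation with maximum degree at most $11-4=7$.
We repeat this until eight parts remain, and we merge those arbitrarily.
\end{proof}

\subsection{Lower bound}

Throughout this subsection, let $k\ge 7$, and suppose that $\cP_0,\cP_1,\ldots$ is a contraction sequence of $G_k$
in which every part has at most six red neighbors.

A part is \emph{skeletal} if it contains a vertex of $T$.
It is \emph{lone} if it contains exactly one such vertex, and it is a \emph{pair} if it contains exactly two.
We denote a skeletal part by its vertices of $T$, and we say that it \emph{hosts} the gadget vertices it contains.
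Let $H_t$ be the graph on the skeletal parts of $\cP_t$ in which two parts are adjacent if an edge of $T$ joins them.
For skeletal parts, the words \emph{adjacent}, \emph{degree} and \emph{$H$-neighbor} always refer to this graph.
Two non-adjacent skeletal parts are red to each other as soon as any edge of $G_k$ joins them.
A part is \emph{saturated} if it is red to six of its $H$-neighbors, in which case it has no other red neighbor.
Most of our counts use the following observation.
\begin{itemize}
\item[(A)] If a part hosts a vertex $g$, then any skeletal part black to it contains no vertex of $T$ other than feet of $g$.
\end{itemize}
In particular, if the foot of a core lies neither in its host nor in an $H$-neighbor of the host,
then the host is red to all its $H$-neighbors and to the part of the foot, and so has degree at most five.

The vertices of $T$ within distance two of a pole $p$ form the \emph{disc} of $p$, and we name them as in Figure~\ref{fig:types}.
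A partition is \emph{tame} if every skeletal part is lone or is a pair inside a disc,
and every disc has, up to rotation and reflection, one of the following types.
\begin{center}
\begin{tabular}{c|l|l|l}
type & pairs & $5$-vertices & $7$-vertex\\ \hline
$0$ & none & $p$ & none\\
$1$ & $\{p,n_1\}$ & $n_2$, $n_5$ & $\{p,n_1\}$\\
$2$ & $\{p,n_1\}$, $\{n_2,n_3\}$ & $n_5$, $m_{23}$ & $\{n_2,n_3\}$
\end{tabular}
\end{center}
The type is defined by the pairs. The last two columns list the resulting vertices of $H_t$ whose degree is not six.
The partition $\cP_0$ is tame and the last partition is not.
Let $\tau$ be the first time at which the partition is not tame.

\begin{figure}[ht]
\centering
\disc{}{type $0$}\hfill
\disc{\draw[line width=4pt] (p)--(n1);}{type $1$}\hfill
\disc{\draw[line width=4pt] (p)--(n1) (n2)--(n3);}{type $2$}
\caption{The three types of discs, with pairs drawn as thick edges.
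A vertex of $T$ outside the disc has at most two neighbors in it, and these are consecutive on its boundary.}
\label{fig:types}
\end{figure}

We begin with the properties of tame partitions that we need.

\begin{lemma}
\label{lm:tame}
For $t<\tau$, the graph $H_t$ is a tight triangulation.
Two of its $5$-vertices are non-adjacent and have at most one common neighbor.
If they are joined by a path of length at most three consisting of lone parts,
then this path is $n_2n_3n_4n_5$ in a disc of type $1$.
\end{lemma}

\begin{proof}
A cycle of $H_t$ that avoids pairs is a cycle of $T$, so tightness has to be checked only at pairs.
In type $1$, the cycle around the pair is $n_2n_3n_4n_5m_{51}m_1m_{12}$.
In type $2$, the cycles around the two pairs are
$\{n_2,n_3\}n_4n_5m_{51}m_1m_{12}$ and $\{p,n_1\}m_{12}m_2m_{23}m_3m_{34}n_4$.
Each of these cycles is induced, and every vertex outside it has at most two neighbors on it, which are consecutive.
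Hence $H_t$ is tight.

Different discs are at distance at least $k+1-4\ge 4$ in $T$, and also in $H_t$, so it remains to consider two $5$-vertices in one disc.
The lone neighbors of $n_5$ are $n_4,m_{45},m_5,m_{51}$.
Those of $n_2$ in type $1$ are $n_3,m_{23},m_2,m_{12}$,
and those of $m_{23}$ in type $2$ are $m_2$, $m_3$ and two vertices outside the disc.
The first list is disjoint from the other two, and the only edge from it to them is $n_4n_3$.
Finally, $n_5$ is adjacent to only one pair.
\end{proof}

A degree count shows that, up to time $\tau$, skeletal parts can only be merged along edges of $T$ and only into pairs.

\begin{lemma}
\label{lm:step}
If a step $t\le\tau$ merges two skeletal parts, then they are lone and adjacent.
Moreover, there is at most one $5$-vertex of $H_{t-1}$ among these two parts and the parts adjacent to exactly one of them.
\end{lemma}

\begin{proof}
Let the two parts have degrees $d_1$ and $d_2$, and let $X$ be their union.
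If they are non-adjacent and have $j$ common $H$-neighbors, then $X$ has at least $d_1+d_2-2j$ red neighbors.
By Lemma~\ref{lm:tame}, this is at least $11-4$ or $10-2$.
So they are adjacent, $X$ has degree $d_1+d_2-4\ge 7$, and $X$ is black to at least $d_1+d_2-10$ skeletal parts.

Three vertices of $T$ have at most one common neighbor.
So if one of the two parts is a pair, then $d_1+d_2=11$, and the parts are $\{p,n_1\}$ and $n_5$ in a disc of type $2$.
This is impossible, because $p$, $n_1$ and $n_5$ have no common neighbor in $T$.

If the last assertion fails, then $X=\{n_3,n_4\}$ in a disc of type $1$ by Lemma~\ref{lm:tame}.
Then $X$ is red to six lone parts and to $\{p,n_1\}$, which is too many.
\end{proof}

In the situation of Lemma~\ref{lm:step}, we say that a pair $X=\{v_1,v_2\}$ is \emph{born} at time $t$.
The two common neighbors of $v_1$ and $v_2$ in $T$ are the \emph{apexes} of $X$.
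The $H$-neighbors of $X$ that contain no apex are \emph{private}.
By tightness, a private neighbor is adjacent in $H_{t-1}$ to exactly one of $v_1$ and $v_2$,
and we call it \emph{left} or \emph{right} accordingly.
Again by tightness, no left neighbor is adjacent to a right one, and step $t$ does not change the degrees of private neighbors.

The only skeletal parts that can be black to a pair are its apexes, and only while they are lone.
At its birth, $X$ has five or six private neighbors, depending on whether or not one of $v_1$ and $v_2$ has degree five.
So it has at least one black apex, and two if it has six private neighbors.
A core with its foot in $X$ is joined neither to an apex nor to both vertices of $X$, which gives the following.
\begin{itemize}
\item[(B)] If a pair has a black apex, then every core with its foot in the pair lies in a red neighbor of the pair.
\end{itemize}

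For each apex $z$ that is black to $X$ at its birth, we call the cores $\alpha$ and $\beta$ of the face $v_1v_2z$ \emph{critical} for $X$.
Private neighbors are red to $X$ anyway, so they could host these cores at no cost to $X$.
Our main lemma says that they cannot host them all.

\begin{lemma}
\label{lm:core}
Let $X$ be a pair born at time $t_0\le\tau$.
At time $t_0$, some critical core of $X$ is not hosted by a private neighbor of $X$.
If $X$ contains a pole, then the same holds at every time before $\tau$ at which its disc has type $1$.
\end{lemma}

\begin{proof}
Let $X=\{v_1,v_2\}$, and suppose that private neighbors host all critical cores at the time $t\ge t_0$ in question.
From time $t_0-1$ to time $t$, the private neighbors keep their vertices of $T$ and their degrees.

Call a critical core \emph{crossed} if its host is not adjacent to its foot in $H_{t_0-1}$.
Of two critical cores $\alpha$ and $\beta$ in one face, at least one is crossed.
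Otherwise, one host is left and the other is right, so the edge $\alpha\beta$ joins two non-adjacent parts.
One of them has degree at least six by Lemma~\ref{lm:step}, and it is saturated at time $t$ by~(A).
Since it is also red to the other host, this is impossible.

Consider a crossed core and its host $c$. There are two possibilities.
\begin{itemize}
\item \emph{Early case: the core has a host at time $t_0-1$.}
Then $c$ has degree five by~(A). By Lemma~\ref{lm:step}, $c$ is the only private $5$-vertex and $X$ has six private neighbors.
\item \emph{Late case: the core lies in a non-skeletal part $U$ at time $t_0$.}
By~(B), the red neighbors of $X$ at time $t_0$ are $U$ and five private neighbors.
Also $t>t_0$, so $X$ contains a pole and $c$ is a lone $6$-vertex.
\end{itemize}
In either case both apexes are black at time $t_0$, so both faces at $v_1v_2$ contain a crossed core.
All crossed cores fall under the same case, which is determined by the number of private neighbors, and hence they have the same host $c$.
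By symmetry, assume that $c$ is left.
By tightness, some apex $z$ is not adjacent to $c$.
We work in the face $v_1v_2z$, whose core $\beta$ is hosted by $c$.

Let $t_1$ be the first time at which $\beta$ has a host.
By~(A), at this time $c$ is red to five $H$-neighbors and to $v_2$ in the early case, and to six $H$-neighbors in the late case.
It has no other red neighbor; in particular, it is not red to $z$.
So $\eta$, which is joined to $z$ and to $\beta$, lies outside $c$, and in one of these six parts.

Let $s=\min\{t_0,t_1\}-1$. At time $s$, the core $\beta$ has no host, but $\eta$ has a host $c'$.
In the early case, this is because step $t_1$ only enlarges $c$.
In the late case, $\eta$ would otherwise lie at time $t_0$ in a non-skeletal red neighbor of $X$,
that is, in $U$ together with $\beta$, and it would end up in $c$.

Both apexes are black to $X$ at time $t_0$, while $\eta$ is joined neither to $v_1$ nor to the apex other than $z$.
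Hence $c'$ is not an apex, and it is neither $v_1$ nor $v_2$.
So $c'$ is adjacent to $c$ in $H_s$.
It is not adjacent to $v_2$, as otherwise the $4$-cycle $c'cv_1v_2$ would have no chord.
Its degree in $H_s$ is at least six by Lemma~\ref{lm:tame}, since it is adjacent to the $5$-vertex $c$ in the early case,
and is joined to the pole in $X$ by a path of at most three edges through lone parts in the late case.
Thus, at time $s$, the part $c'$ is red to at least five $H$-neighbors by~(A), to $v_2$,
and to the non-skeletal part containing $\beta$. This is a contradiction.
\end{proof}

The birth of a pair creates new $5$-vertices next to a $7$-vertex.
The next lemma shows that such a $5$-vertex can be merged with another neighbor of the $7$-vertex only right next to a pole.

\begin{lemma}
\label{lm:next}
Let $X=\{v_1,v_2\}$ be a pair born at time $t\le\tau$.
Suppose that $v_1$ is a $5$-vertex of $H_{t-1}$, and that both $v_1$ and $v_2$ are adjacent to a $7$-vertex $W$ of $H_{t-1}$.
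Then $W$ is saturated and black to $v_1$ at time $t-1$, and step $t$ turns a disc of type $1$ into a disc of type $2$.
\end{lemma}

\begin{proof}
The pair $W$ contains an apex of $X$ and is red to $X$.
So $X$ is saturated at time $t$, and its other apex $z$ is black.
The private neighbors of $X$ have degree at least six by Lemma~\ref{lm:step}.
We work in the face $v_1v_2z$.

By Lemma~\ref{lm:core} and~(B), the part $W$ hosts $\alpha$ or $\beta$.
At time $t-1$, it has degree seven, so it has a black apex, which by~(A) is the foot of the hosted core.
The $5$-vertex $v_1$ is an apex of $W$, and so its neighbor $v_2$ is not.
Hence $W$ hosts $\alpha$ but not $\beta$, is black to $v_1$, and is saturated.
This proves the first assertion.

We next locate the vertices $\beta$, $\gamma$ and $\omega$ at time $t-1$.
Since $z$ is not adjacent to $W$, it is not red to $W$, and so $\gamma$ and $\omega$ are not in $W$ either.
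All three vertices are joined to $\alpha$, and their feet are outside $W$.
Hence they are hosted by $H$-neighbors of $W$ other than $v_1$.

By~(B), the host $b$ of $\beta$ is a private neighbor of $X$, and by~(A) it is adjacent to $v_2$.
So $v_1$, $v_2$ and $b$ are consecutive on the cycle around $W$.
Up to symmetry, $(v_1,v_2,b)$ is $(n_2,n_3,n_4)$ or $(n_2,m_{12},m_1)$ in a disc of type $1$,
or it is $(m_{23},m_2,m_{12})$ or $(m_{23},m_3,m_{34})$ in a disc of type $2$.
In all cases, $v_2$ and $b$ are lone $6$-vertices at all times before $t$.

If the host of $\omega$ were not $v_2$, it would be red to $X$ at time $t$, and hence private.
It would not be adjacent to $z$, since $v_1$ and $v_2$ are the only common neighbors of $W$ and $z$ in $H_{t-1}$.
By~(A), it would be red at time $t$ to at least six $H$-neighbors and to $z$.
So $v_2$ hosts $\omega$.
Since $\gamma$ is joined to $\omega$, the same argument now shows that $v_2$ hosts $\gamma$.

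Thus $\alpha$, $\beta$ and $\{\gamma,\omega\}$ end up in three different parts, namely $W$, $b$ and $v_2$.
Let $s<t$ be the first time at which one of $\beta$, $\gamma$ and $\omega$ has a host, and let $c\in\{b,v_2\}$ be this host.
At time $s$, the part $c$ has the following six red neighbors.
\begin{center}
\begin{tabular}{l|c|l}
$c$ hosts & red $H$-neighbors & red non-skeletal parts\\ \hline
$\beta$ & $5$ & the part of $\gamma$\\
$\gamma$ but not $\omega$ & $5$ & the part of $\omega$\\
$\gamma$ and $\omega$ & $5$ & the part of $\beta$\\
$\omega$ but not $\gamma$ & $4$ & the parts of $\beta$ and of $\gamma$
\end{tabular}
\end{center}
The part $A$ containing $\alpha$ is also red to $c$, and it is none of the parts in the last column.
So $A$ is an $H$-neighbor of $c$, and $A\subseteq W$.
At time $s-1$, it is red to the two non-skeletal parts containing $\beta$ and $\gamma$,
and by~(A) to all but at most one of its $H$-neighbors.
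Hence $A$ is a $5$-vertex of $H_{s-1}$.

If $W=\{n_2,n_3\}$, then $A=n_2$, so $n_2$ hosts a core before $W$ is born.
By~(A), $n_2$ is then not black to $\{p,n_1\}$ just before the birth of $W$,
contrary to the first assertion applied to that birth.
So $W=\{p,n_1\}$ and $A=p$.
Since $p$ is adjacent to $b$ or $v_2$, we have $(v_1,v_2,b)=(n_2,n_3,n_4)$, and step $t$ produces a disc of type $2$.
\end{proof}

It remains to combine the lemmas.

\begin{theorem}[Kr\'al' and Lamaison~\cite{KraL22}]
\label{thm:main}
For every $k\ge 7$, the planar graph $G_k$ has twin-width exactly seven.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:upper}, it suffices to rule out the sequence fixed in this subsection.
Step $\tau$ merges two skeletal parts, so a pair $X=\{v_1,v_2\}$ is born at time $\tau$ by Lemma~\ref{lm:step}.
If $X$ had six private neighbors, they would be its only red neighbors and would host all its critical cores by~(B),
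contrary to Lemma~\ref{lm:core}.
So we may assume that $v_1$ is a $5$-vertex.
It is not a pole, since $\cP_\tau$ is not tame.
We show that $X$ hosts a core whose foot lies in another pair.
By~(A), $X$ then has no black apex, which is the desired contradiction.

Suppose first that $v_1$ is adjacent to a $7$-vertex $W$ of $H_{\tau-1}$.
Since $\cP_\tau$ is not tame, Lemma~\ref{lm:next} shows that $v_2$ is not adjacent to $W$.
So $W$ still has degree seven at time $\tau$.
It is red to $X$, so it is saturated and its apex other than $v_1$ is lone and black.
In particular, the disc has type $1$ at time $\tau-1$.
By Lemma~\ref{lm:core}, some core with its foot in $W$ is not hosted by a private neighbor of $W$ at time $\tau-1$,
and step $\tau$ does not change these neighbors.
By~(B), this core lies in $X$.

The only other possibility is that $v_1=n_5$ in a disc of type $2$.
By Lemma~\ref{lm:next}, just before the birth of $\{n_2,n_3\}$, the pair $\{p,n_1\}$ was saturated and black to $n_2$.
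By Lemma~\ref{lm:core} and~(B), its other apex $n_5$ hosted at that time a core with its foot in $\{p,n_1\}$.
This core now lies in $X$.
\end{proof}

\end{document}
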